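\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{Sharp Deviation Bounds for Median-Based\\ Distributed Estimation in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the divide-and-conquer estimator that merges independent local estimators by their spatial median. We prove a deviation bound that requires normal approximation of one-dimensional projections only, contains no dimension factors, and is sharp in every parameter for identically distributed local estimators. In dimension one it gives the main theorem of Minsker and Strawn (2017), up to constants. As a consequence, the spatial median-of-means estimator is sub-Gaussian under $L_{2+\delta}$--$L_2$ moment equivalence, over a wide range of confidence levels. We also find its worst-case error, up to absolute constants, when only the covariance is assumed to exist. For sample size $N$, confidence $1-e^{-s}$, largest variance $\sigma^2$ and large effective rank $r$, the best number of blocks gives an error of exact order $\sigma N^{-1/2}(r+s\sqrt{r\log r}/\log\log r)^{1/2}$.
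\end{abstract}

\section{Introduction.}

When a large sample is stored on many machines, it is natural to let each machine compute its own estimate and to combine the results once. Taking their median protects the outcome against heavy tails and faulty machines. For a vector parameter, a standard choice is the spatial (or geometric) median, which is rotation equivariant, easy to compute and has no tuning parameters. The question addressed in this paper is exactly how accurate this procedure is.

\subsection{Background and related work.}

Let $\bar\theta_1,\ldots,\bar\theta_k$ be independent estimators of $\theta_\ast\in\R^d$, and let
\begin{equation}\label{eq:med}
\widehat\theta^{(k)}\in\mathop{\rm argmin}_{z\in\R^d}\sum_{j=1}^k\|z-\bar\theta_j\|
\end{equation}
be any measurable choice of their spatial median. Suppose first that $d=1$ and that the law of $\bar\theta_j$ is within Kolmogorov distance $g_j$ of $N(\theta_\ast,\tau_j^2)$. Write $\bar g$ for the average of the $g_j$ and $H_k$ for the harmonic mean of the $\tau_j$. The main result of \citet[Theorem 1 and Lemma 1]{MS17} states that
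\begin{equation}\label{eq:ms17}
|\widehat\theta^{(k)}-\theta_\ast|\le 3H_k\big(\bar g+\sqrt{s/k}\big)
\end{equation}
with probability at least $1-4e^{-2s}$, provided that $H_k(\bar g+\sqrt{s/k})\le0.33\min_j\tau_j$. For symmetric univariate observations, \citet{DLLZ23} and \citet{Lou25} obtained bounds with no such restriction on the scales. For $d>1$, \citet[Appendix C]{MS17} assume normal approximation on cones. Their bound has leading term $d^{3/2}/\sqrt k$ and involves the condition number of the covariance, and they note that this dependence on $d$ is suboptimal.

The most studied case is the \emph{spatial median-of-means} estimator $\widehat\mu^{(k)}$. Here $X_1,\ldots,X_N$ are i.i.d.\ with mean $\mu$ and covariance $\Sigma$, and the $\bar\theta_j$ are the averages over $k$ disjoint blocks of size $n=\lfloor N/k\rfloor$. Put $\sigma^2=\|\Sigma\|$ and $r=\tr\Sigma/\sigma^2$. \citet{Min15} showed that $k\asymp s$ blocks give an error $C\sigma\sqrt{rs/N}$ with probability at least $1-e^{-s}$. Other estimators attain the optimal, \emph{sub-Gaussian}, error
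\begin{equation}\label{eq:sg}
C\sigma\sqrt{(r+s)/N}
\end{equation}
\citep{LM19}. The strongest guarantee for $\widehat\mu^{(k)}$ known to us is due to \citet{MS24}. For three classes of absolutely continuous distributions, defined by density and moment bounds, they obtain the error $C\sigma\sqrt{(r+s^2)/N}$, where $C$ depends on the class. They ask whether \eqref{eq:sg} holds on some easily described class of heavy-tailed distributions. \citet{SD25} study the bias of the spatial median when the coordinates are weakly dependent, and \citet{LRV16} show that contamination can displace it by an amount proportional to $\sqrt d$.

\subsection{Organization of the paper.}

Section \ref{sec:general} treats general local estimators and applies the result to mean estimation. Section \ref{sec:two} is devoted to the median-of-means estimator under two moments. The proofs of the theorems are collected in section \ref{sec:proofs}.

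\subsection{Notation.}

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the operator norm of a covariance matrix. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\lesssim,\gtrsim,\asymp$ hide such constants. None of them depends on $d$. The standard normal distribution function is $\Phi$. For $a,b>0$ set
\[
\ell(a,b)=\frac{a}{\log(e+a/b)},\qquad \ell(a,0)=0.
\]
This function increases in both arguments. It satisfies $\ell(a,b)\le a$, $\ell(ta,tb)=t\ell(a,b)$, $\ell(ta,b)\le t\ell(a,b)$ for $t\ge1$, and $\sqrt{e+x}\lesssim 1+\ell(x,1)$.

\subsection{Main results.}

Theorem \ref{th:main} extends \eqref{eq:ms17} to every dimension, with the same one-dimensional hypothesis imposed on each projection and with no restriction on the scales. Theorem \ref{th:lower} shows that the bound is sharp for i.i.d.\ local estimators. Corollary \ref{cor:sg} gives an affirmative answer to the question of \citet{MS24}. Theorem \ref{th:two} and Corollary \ref{cor:best} determine the worst-case error of $\widehat\mu^{(k)}$ when nothing beyond a finite covariance is assumed. We do not track numerical constants, so for $d=1$ those in \eqref{eq:ms17} are not improved.

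Two observations drive the proofs. First, the functions that govern the spatial median are averages, over a Gaussian direction, of functions of one projection with bounded variation. Random projections are used in a related way by \citet{GYK26} to prove dimension-free uniform consistency of the spatial distribution function. Second, when normal approximation is unavailable, the squared norm of a block sum can be replaced by the sum of the squared norms. Conditioning on the size of the latter is comparable to an exponential change of measure, which preserves independence.

\section{Merging procedure based on the spatial median.}\label{sec:general}

\begin{assumption}\label{as:1}
The estimators $\bar\theta_1,\ldots,\bar\theta_k$ are independent. For each $j$ there are a covariance matrix $\Sigma_j\neq0$ and a number $g_j\ge0$ such that, with $Z_j\sim N(0,\Sigma_j)$,
\[
\sup_{b\in\R^d,\ t\in\R}\big|\P(\ip{\bar\theta_j-\theta_\ast}{b}\le t)-\P(\ip{Z_j}{b}\le t)\big|\le g_j .
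\]
\end{assumption}

Set $\tau_j^2=\tr\Sigma_j$ and $\Delta_j=\|\Sigma_j\|/\tau_j^2$, so that $1/\Delta_j$ is the effective rank of $\Sigma_j$. Let $\bar g$ and $\bar\Delta$ be the averages of the $g_j$ and of the $\Delta_j$, and define
\[
\eps(s)=\bar g+\frac1{\sqrt k}+\sqrt{\frac{\bar\Delta s}{k}}+\ell\Big(\frac sk,\bar g\Big).
\]

\begin{theorem}\label{th:main}
There is an absolute constant $C_\ast$ with the following property. Let Assumption \ref{as:1} hold, and let $s\ge1$, $q\ge0$ and $\rho>0$ satisfy
\begin{equation}\label{eq:cond}
\frac1k\sum_{j=1}^k\min\Big(1,\frac{\rho}{\tau_j}\Big)\ge C_\ast\Big(\eps(s)+\frac qk\Big).
\end{equation}
Then, with probability at least $1-e^{-s}$, we have $\|\widehat\theta^{(k)}-\theta_\ast\|\le\rho$, even if up to $q$ of the local estimators are replaced by arbitrary vectors before merging.
\end{theorem}
\begin{proof} The argument is given in section \ref{pf:main}. \end{proof}

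\begin{remark}
Let $q=0$ and let $H_k$ be the harmonic mean of the $\tau_j$. Then $\rho=C_\ast H_k\eps(s)$ satisfies \eqref{eq:cond} whenever it is at most $\min_j\tau_j$. If $d=1$ and $s\le k$, then $\eps(s)\le\bar g+3\sqrt{s/k}$, and we recover \eqref{eq:ms17} up to constants. If all the $\Sigma_j$ equal $\Sigma$ and $C_\ast\eps(s)\le1$, the bound reads
\begin{equation}\label{eq:iid}
\|\widehat\theta^{(k)}-\theta_\ast\|\le C_\ast\left(\sqrt{\frac{\tr\Sigma}{k}}+\sqrt{\frac{s\|\Sigma\|}{k}}+\sqrt{\tr\Sigma}\,\Big(\bar g+\ell\big(s/k,\bar g\big)\Big)\right).
\end{equation}
The first two terms are the error of the average of Gaussian estimators. The rest vanishes when $\bar g=0$.
\end{remark}

No term of \eqref{eq:iid} can be reduced.

\begin{theorem}\label{th:lower}
Let $\Sigma\ne0$ be any covariance matrix, $g\in[0,1]$ and $1\le s\le k$. There exist $\theta_\ast$ and i.i.d.\ estimators satisfying Assumption \ref{as:1} with $\Sigma_j=\Sigma$ and $g_j=g$ such that
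\[
\P\big(\|\widehat\theta^{(k)}-\theta_\ast\|\ge c\sqrt{\tr\Sigma}\;\eps(s)\big)>e^{-s}.
\]
\end{theorem}
\begin{proof} The argument is given in section \ref{pf:lower}. \end{proof}

\subsection{Example: sub-Gaussian bounds for the median-of-means estimator.}

Since Assumption \ref{as:1} involves projections only, it follows from the univariate Berry--Esseen bound. Let $C_0$ be the constant in Fact \ref{f:BE} below.

\begin{corollary}\label{cor:sg}
Suppose that for some $\delta\in(0,1]$, some $\kappa\ge1$ and all $b\in\R^d$,
\[
\E|\ip{X_1-\mu}{b}|^{2+\delta}\le\kappa\ip{\Sigma b}{b}^{1+\delta/2}.
\]
Put $g=C_0\kappa n^{-\delta/2}$. If $g\le c$ and $1\le s\le ck$, then with probability at least $1-e^{-s}$
\[
\|\widehat\mu^{(k)}-\mu\|\le C\sigma\left(\sqrt{\frac{r+s}{N}}+\sqrt{\frac rn}\,\Big(g+\ell(s/k,g)\Big)\right).
\]
This is the sub-Gaussian bound \eqref{eq:sg}, with an absolute constant, in each of the following cases:
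\begin{enumerate}
\item[(a)] $k\le(N^\delta/\kappa^2)^{1/(1+\delta)}$ and $s\le\max(\sqrt k,\,k/r)$;
\item[(b)] $k=\lceil s/c\rceil$ and $g\le ce^{-\sqrt r}$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Fact \ref{f:BE}, Assumption \ref{as:1} holds with $\Sigma_j=\Sigma/n$ and $g_j=g$. Apply \eqref{eq:iid} and use $nk\ge N/2$. In case (a), $g\lesssim k^{-1/2}$ and $\ell(s/k,g)\le s/k\le\max(k^{-1/2},\sqrt{s/(rk)})$. In case (b), $g+\ell(s/k,g)\lesssim r^{-1/2}$ and $1/n\lesssim s/N$.
\end{proof}

For example, when $\delta=1$, the single estimator with $k=\lfloor\sqrt N/\kappa\rfloor$ is sub-Gaussian for all $1\le s\lesssim N^{1/4}/\sqrt\kappa$, in every dimension. No density is required. We do not claim that the ranges (a) and (b) are the largest possible for this class.

\section{The median-of-means estimator under two moments.}\label{sec:two}

If only the covariance exists, there is no uniform rate of normal approximation. From now on $\sigma>0$ and $1\le r\le d$ are parameters, and $\mathcal P$ is the class of all distributions on $\R^d$ with $\|\Sigma\|\le\sigma^2$ and $\tr\Sigma\le r\sigma^2$. The worst-case error with $k$ blocks of size $n$ is
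\[
\mathcal R(n,k,s)=\inf\Big\{t:\ \sup_{P\in\mathcal P}\P\big(\|\widehat\mu^{(k)}-\mu\|>t\big)\le e^{-s}\Big\}.
\]

\begin{theorem}\label{th:two}
Set
\[
K=r^{1/(2n+1)},\qquad B=\sqrt{n(K-1)},\qquad Q=\ell\big(s\sqrt r/k,\sqrt K\big).
\]
For all $n\ge1$ and $1\le s\le k/50$,
\[
\mathcal R(n,k,s)\asymp\frac{\sigma}{\sqrt n}\left(1+\sqrt{\frac rk}+B+Q\right).
\]
The lower bound holds for all $1\le s\le k$.
\end{theorem}
\begin{proof} The two bounds are proved in sections \ref{pf:up} and \ref{pf:down}. \end{proof}

\begin{remark}
The term $1+B$ is the bias. It is of order $r^{1/6}$ when $n=1$ and of order $\sqrt{\log(er)}$ when $n\ge\log r$. In the latter regime, the usual choice $k=\lceil50s\rceil$ has worst-case error of order $\sigma\sqrt{r/N}+\sigma\sqrt{rs/N}/\log(er)$. Thus it beats the bound of \citet{Min15} by at most a logarithm. Taking more blocks gains a power of $r$, as the next result shows.
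\end{remark}

\begin{corollary}\label{cor:best}
Let $L=\log(er)$ and $\Psi=\sqrt{rL}/\log(eL)$. If $s\ge1$ and $N\ge Cs\Psi$, then
\[
\min_{1\le k\le N}\mathcal R\big(\lfloor N/k\rfloor,k,s\big)\asymp\sigma\sqrt{\frac{r+s\Psi}{N}},
\]
and this order is attained with $k\asymp s\Psi/L$.
\end{corollary}
\begin{proof} The argument is given in section \ref{pf:best}. \end{proof}

Hence, for large $r$ and $N\ge Cs\Psi$, the optimally tuned estimator satisfies \eqref{eq:sg} uniformly over $\mathcal P$ if and only if $s\lesssim\sqrt{r/\log r}\,\log\log r$.

\section{Proofs.}\label{sec:proofs}

\subsection{Preliminaries.}

\begin{fact}[\citealp{Pet95}, Chapter 5]\label{f:BE}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ with mean $0$ and variance $1$, and let $\delta\in(0,1]$. Then
$\sup_t|\P(n^{-1/2}\sum_iY_i\le t)-\Phi(t)|\le C_0\,\E|Y_1|^{2+\delta}n^{-\delta/2}$ for an absolute constant $C_0$.
\end{fact}

\begin{fact}[\citealp{And55}]\label{f:And}
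If $Z$ is a centered Gaussian vector, then $\P(\|Z-z\|\le t)\le\P(\|Z\|\le t)$ for all $z$ and $t$.
\end{fact}

\begin{fact}[\citealp{KB80}]\label{f:bin}
If $J\sim\mathrm{Bin}(k,p)$, then $\P(J\ge\lfloor kp\rfloor)\ge1/2$.
\end{fact}

We also use the standard inequalities of Hoeffding, Chernoff and Bernstein \citep[Chapter 2]{BLM13}.

Fix a radius $\rho>0$. For $x\in\R^d$ and a unit vector $u$, put
\[
w=(\rho^2+\|x\|^2)^{-1/2},\qquad\alpha=\rho w,\qquad V=wx,\qquad v=\ip Vu,
\]
so that $\alpha^2+\|V\|^2=1$. Let $\psi_u(x)\in[-1,1]$ be the left derivative of $t\mapsto\|tu-x\|$ at $t=\rho$. Finally, let
\[
\Gamma_u(x)=\frac{\ip xu}{\|x\|}-2\min\Big(1,\frac\rho{\|x\|}\Big),\qquad\Gamma_u(0)=-2.
\]

\begin{lemma}\label{l:det}
Let $z$ be a spatial median of $x_1,\ldots,x_k$.
\begin{enumerate}
\item[(i)] If $\sum_j\psi_u(x_j)>0$ for every unit vector $u$, then $\|z\|<\rho$.
\item[(ii)] If $\sum_j\Gamma_u(x_j)>0$ for some unit vector $u$, then $\|z\|>\rho$.
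\item[(iii)] For every $x$, $\ \psi_u(x)\ge(\|x-\rho u\|-\|x\|)/\rho\ $ and $\ \psi_u(x)\ge\alpha-v-10\alpha|v|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $z=tu$ with $t\ge\rho$, the convex function $t'\mapsto\sum_j\|t'u-x_j\|$ has a non-positive left derivative at $t$, and hence at $\rho$.

(ii) By optimality there are vectors $b_j$ with $\|b_j\|\le1$ and $\sum_jb_j=0$ such that $b_j=(x_j-z)/\|x_j-z\|$ whenever $x_j\ne z$. Suppose that $\|z\|\le\rho$. If $\|x_j\|\le\rho$, then $\ip{b_j}u\ge-1\ge\Gamma_u(x_j)$. Otherwise $\|b_j-x_j/\|x_j\|\|\le2\|z\|/\|x_j\|$, and again $\ip{b_j}u\ge\Gamma_u(x_j)$. Summing gives $\sum_j\Gamma_u(x_j)\le0$.

(iii) The first inequality follows from convexity. For the second, note that $|\alpha-v|\le\sqrt2$. If $\alpha|v|>1/4$, the right-hand side is below $-1$. Otherwise $\psi_u(x)=(\alpha-v)(1-2\alpha v)^{-1/2}$, and $|(1-y)^{-1/2}-1|\le|y|$ for $|y|\le1/2$.
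\end{proof}

We will combine (iii) with the inequality $10|y|\le\frac12+50y^2$. The next lemma reduces the deviations of a norm to those of linear functionals. Expanding the squared norm along a martingale is a classical device; see \citet{KS91} and \citet{Pin94}.

\begin{lemma}\label{l:mart}
Let $\Xi_1,\ldots,\Xi_k$ be independent elements of a separable Hilbert space with $\|\Xi_j\|\le M$. Suppose that $\lambda>0$ and $\log\E e^{\lambda\ip{\Xi_j}h}\le b_j$ whenever $\|h\|\le1$. Then with probability at least $1-e^{-s}$
\[
\Big\|\sum_j\Xi_j\Big\|\le t:=M\sqrt{2k}+\frac4\lambda\Big(s+\sum_jb_j\Big).
\]
\end{lemma}
\begin{proof}
Let $S_j$ be the partial sums and $\nu$ the first index with $\|S_\nu\|>t$. The vectors $h_j=I\{j\le\nu\}S_{j-1}/t$ are predictable and $\|h_j\|\le1$. Hence $Y=\sum_{j\le k}\ip{\Xi_j}{h_j}$ satisfies $\log\E e^{\lambda Y}\le\sum_jb_j$. If $\nu\le k$, then $t^2<\|S_\nu\|^2\le kM^2+2tY$, so $Y>t/4$. Markov's inequality completes the proof.
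\end{proof}

\begin{lemma}\label{l:bin}
Let $J\sim\mathrm{Bin}(k,p)$ and $1\le s\le k$. If $\Lambda:=kp+\ell(s,kp)\ge200$, then $\P(J\ge\Lambda/200)>\frac43e^{-s}$.
\end{lemma}
\begin{proof}
If $kp\ge\Lambda/100$, use Fact \ref{f:bin} and $\frac12>\frac43e^{-1}$. Otherwise $j=\lceil\Lambda/100\rceil$ satisfies $kp\le j\le\ell(s,kp)/49\le s/49$. Split the trials into $j$ groups of size at least $k/(2j)$. Each group contains a success with probability at least $1-e^{-kp/(2j)}\ge kp/(4j)\ge kp/s$. Therefore $\P(J\ge j)\ge(e+s/(kp))^{-j}\ge e^{-s/49}$.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $Z\sim N(0,\Sigma)$, $\tau^2=\tr\Sigma>0$ and $\Delta=\|\Sigma\|/\tau^2$.
\begin{enumerate}
\item[(i)] If $\Delta\le1/4$, then $\E\|Z\|^{-3}\le C\tau^{-3}$.
\item[(ii)] For every $s\ge1$ and every estimator $\widetilde\theta$ based on $k$ independent $N(\theta,\Sigma)$ observations, there is $\theta$ such that $\P\big(\|\widetilde\theta-\theta\|>c\tau(1+\sqrt{\Delta s})/\sqrt k\big)>e^{-s}$.
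\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the eigenvalues of $\Sigma$. By concavity of the logarithm,
\[
\E e^{-t\|Z\|^2}=\prod_i(1+2t\lambda_i)^{-1/2}\le(1+2t\Delta\tau^2)^{-1/(2\Delta)},
\]
and the right-hand side increases with $\Delta$. For (i), bound it by $(1+t\tau^2/2)^{-2}$ and integrate against $t^{1/2}dt$.

For (ii), take the prior $\theta\sim N(0,\Sigma)$. The posterior is Gaussian with covariance $\Sigma/(k+1)$. By Fact \ref{f:And}, the error exceeds $t/\sqrt{k+1}$ with average probability at least $\P(\|Z\|>t)$. The display above and Markov's inequality give $\P(\|Z\|\le\tau/4)\le1/2$. Projection on the top eigenvector gives $\P(\|Z\|>\tau\sqrt{\Delta s}/2)\ge2(1-\Phi(\sqrt s/2))>e^{-s}$. Take for $t$ the larger of the two thresholds.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.}\label{pf:main}

Put $W_j=\bar\theta_j-\theta_\ast$ and $a_j=\min(1,\rho/\tau_j)$. We drop the index $j$ when dealing with one estimator. Let $G\sim N(0,I_d)$ be independent of everything else. If $f:\R\to\R$ has total variation $\mathrm{TV}(f)$, then integration by parts and Assumption \ref{as:1} give
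\begin{equation}\label{eq:tv}
|\E f(\ip Wb)-\E f(\ip Zb)|\le\mathrm{TV}(f)\,g\qquad\text{for all }b\in\R^d .
\end{equation}
We first deduce that $\|W\|$ is concentrated. Let $\chi=I\{\|W\|\notin[\tau/2,2\tau]\}$.

\begin{lemma}\label{l:rad}
For every integer $p\ge1$, $\ \E\chi\le(Cp\Delta)^p+C^pg$.
\end{lemma}
\begin{proof}
We may assume that $\tau=1$ and $p\Delta\le1$. Let $\beta(x)=(1+\|x\|^2)^{-1/2}$ and $f_i(t)=t^{2i}e^{-t^2/2}/(2i-1)!!$ for $i\ge0$. A Gaussian integral gives
\[
\E_Gf_i(\ip Gx)=\beta(x)\big(1-\beta(x)^2\big)^i.
\]
Since $(2i-1)!!\ge(i/e)^i$, we have $f_i\le2^i$ and $\mathrm{TV}(f_i)\le4\cdot2^i$. The function
\[
F(\beta)=\int_{1/\sqrt2}^\beta(2t^2-1)^{2p-1}\,dt
\]
is a constant plus an odd polynomial. It can therefore be written as a constant plus $\sum_{i<2p}c_i\beta(1-\beta^2)^i$, with $\sum_i|c_i|\le6^{2p}$. Applying \eqref{eq:tv} conditionally on $G$ yields
\[
\E F(\beta(W))\le\E F(\beta(Z))+C^pg.
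\]
On $[0,1]$ we have $0\le F(\beta)\le(2\beta^2-1)^{2p}$, and $|2\beta(x)^2-1|\le|\|x\|^2-1|$. As $\tr\Sigma^2\le\Delta$, the moment form of Bernstein's inequality gives
\[
\E F(\beta(Z))\le\E(\|Z\|^2-1)^{2p}\le\big(C\sqrt{p\Delta}+Cp\Delta\big)^{2p}\le(Cp\Delta)^p.
\]
Finally, if $\chi=1$, then $|2\beta(W)^2-1|\ge3/5$. The range of integration then contains an interval of length $c$ on which $|2t^2-1|\ge1/2$, so $F(\beta(W))\ge c^p$. Markov's inequality gives the claim.
\end{proof}

Let $c_0\le1/4$ be a small absolute constant, and split the indices into $\mathcal J_0=\{j:\Delta_j>c_0\}$ and its complement $\mathcal J_1$. We bound $\sum_j\psi_u(W_j)$ from below in four steps.

\medskip\noindent(a) \emph{Estimators of small effective rank.}
Let $T$ be a standard Cauchy variable independent of $G$. We view $S(x)=\sign(T-\ip Gx/\rho)$ as an element of norm one in the space $L_2$ of functions of $(G,T)$. Since $\|x\|=\sqrt{\pi/2}\,\E_G|\ip Gx|$, Lemma \ref{l:det}(iii) gives
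\[
\psi_u(x)\ge\sqrt{\frac\pi2}\,\E_G\int_0^{\ip Gu}\sign\Big(t-\frac{\ip Gx}\rho\Big)dt=\ip{S(x)}{f_u},
\]
where $f_u=\sqrt{\pi/2}\;\pi(1+T^2)\sign(T)\,I\{T\text{ lies between }0\text{ and }\ip Gu\}$. Here
\[
\|f_u\|^2=\frac{\pi^2}{2}\,\E\Big(|\ip Gu|+\frac{|\ip Gu|^3}3\Big)\le9.
\]
By Assumption \ref{as:1}, $\|\E S(W)-\E S(Z)\|\le2g$. With $\sigma_G^2=\ip{\Sigma G}G$,
\[
\ip{\E S(Z)}{f_u}=\sqrt{\frac\pi2}\,\E_G\int_0^{|\ip Gu|}\big(2\Phi(\rho t/\sigma_G)-1\big)dt\ge ca,
\]
because the event $\{|\ip Gu|\ge1/2,\ \sigma_G\le2\tau\}$ has probability at least $0.61-0.25$.

Let $k_0=|\mathcal J_0|\le k\bar\Delta/c_0$. If $k_0>0$, apply Lemma \ref{l:mart} to $S(W_j)-\E S(W_j)$, $j\in\mathcal J_0$, with $M=2$, $b_j=\lambda^2/2$ (Hoeffding's lemma) and $\lambda=\sqrt{s/k_0}$. With probability at least $1-e^{-s}$, for all $u$,
\begin{equation}\label{eq:low}
\sum_{j\in\mathcal J_0}\psi_u(W_j)\ge\sum_{j\in\mathcal J_0}(ca_j-6g_j)-C\sqrt{k\bar\Delta s}.
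\end{equation}

\medskip\noindent(b) \emph{Large effective rank: the expectation.}
Let $j\in\mathcal J_1$, and evaluate $\alpha,V,v$ at $W$. Since $\alpha\ge a(1-\chi)/3$, Lemma \ref{l:det}(iii) gives
\begin{equation}\label{eq:lin}
\psi_u(W)\ge\frac\alpha2-v-50\alpha v^2\ge\frac a6-\ip\Xi{h_u},
\end{equation}
where
\[
\Xi=(V,\ \alpha VV^T,\ a\chi),\qquad h_u=(u,\ 50uu^T,\ 1/6).
\]
These are vectors in $\R^d\oplus\R^{d\times d}\oplus\R$, with the Frobenius norm on matrices, and $\|\Xi\|\le2$, $\|h_u\|\le51$. Gaussian integration by parts shows that, as functions of $x$,
\[
v=\sqrt{2\pi}\,\E_G\big[\ip Gu\,\Phi(\ip Gx/\rho)\big],\qquad
\alpha v^2=\E_G\big[(1-\ip Gu^2)\,e^{-\ip Gx^2/(2\rho^2)}\big].
\]
By \eqref{eq:tv}, replacing $W$ by $Z$ changes the expectations of $v$ and $\alpha v^2$ by at most $Cg$.

At $Z$, the expectation of $v$ is zero. Write $Z$ in the eigenbasis of $\Sigma$. The mixed terms of $\E[\ip Zu^2w^3]$ vanish by symmetry. Also, $w^3$ decreases in the square of each coordinate, so it is negatively correlated with that square. Together with Lemma \ref{l:gauss}(i), this gives at $Z$
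\[
\E\alpha v^2\le\rho\|\Sigma\|\,\E w^3\le C\rho\Delta\tau^2\min(\rho^{-3},\tau^{-3})\le C\Delta a.
\]
Using Lemma \ref{l:rad} with $p=1$ and taking $c_0$ small, we obtain
\begin{equation}\label{eq:mean}
\ip{\E\Xi}{h_u}\le C\Delta a+Cg\le a/12+Cg.
\end{equation}

\medskip\noindent(c) \emph{Large effective rank: the fluctuations.}
We claim that, for some $C_1\ge1$, all $\lambda>0$ and all $\|h\|\le1$,
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda\ip{\Xi-\E\Xi}h}\le C_1\lambda^2\big(\Delta+ge^{C_1\lambda}\big).
\end{equation}
By symmetrization and convexity, the expectation is at most $\E\cosh(2\lambda\ip\Xi h)$. Write $h=(h^{(1)},h^{(2)},h^{(3)})$. The positive semidefinite matrix $M=h^{(1)}h^{(1)T}+h^{(2)T}h^{(2)}$ has trace at most one. When $\chi=0$, we have $\ip\Xi h^2\le2\ip{MV}V$, and for every unit $u$
\[
|\ip Vu|\le y_u:=\min(1,2|\ip Wu|/\tau).
\]
Expand $M$ in its eigenbasis and use the convexity of $z\mapsto\cosh(4\lambda\sqrt z)$. This gives
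\begin{align*}
\E\cosh(2\lambda\ip\Xi h)&\le\sup_u\E\cosh(4\lambda y_u)+(\cosh4\lambda-1)\,\E\chi\\
&\le e^{32\lambda^2\Delta}+8\lambda^2e^{4\lambda}(2g+\E\chi),
\end{align*}
where the second line uses \eqref{eq:tv}. By Lemma \ref{l:rad} with $p=\lceil\lambda\rceil$, there is $C_2$ such that
\[
e^{4\lambda}\E\chi\le(C_2p\Delta)^p+C_2^pg.
\]
If $C_2p\Delta\le1/2$, the first term is at most $C_2\Delta\,p2^{1-p}\le C_2\Delta$, and \eqref{eq:mgf} follows. Otherwise, choosing $c_0\le1/(4C_2)$, we have $\lambda\Delta\ge1/(4C_2)$. The trivial bound $4\lambda$ on the left-hand side of \eqref{eq:mgf} is then at most $16C_2\lambda^2\Delta$. This proves the claim.

By Lemma \ref{l:mart}, with probability at least $1-e^{-s}$,
\begin{equation}\label{eq:dev}
\frac1k\Big\|\sum_{j\in\mathcal J_1}(\Xi_j-\E\Xi_j)\Big\|\lesssim\frac1{\sqrt k}+\frac s{k\lambda}+\lambda\bar\Delta+\bar g\lambda e^{C_1\lambda}.
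\end{equation}
Let $x=s/(k\bar g)$, and take
\[
\lambda=\min\Big(\sqrt{s/(k\bar\Delta)},\ \frac{\log(e+x)}{4C_1}\Big),
\]
with the first value if $\bar g=0$. When $\bar g>0$, the last term of \eqref{eq:dev} is at most $\bar g\sqrt{e+x}\lesssim\bar g+\ell(s/k,\bar g)$. In both cases the right-hand side of \eqref{eq:dev} is at most $C\eps(s)$.

\medskip\noindent(d) \emph{Conclusion.}
Combine \eqref{eq:low}, \eqref{eq:lin}, \eqref{eq:mean} and \eqref{eq:dev}, with $2s$ in place of $s$. With probability at least $1-2e^{-2s}\ge1-e^{-s}$,
\[
\frac1k\sum_j\psi_u(W_j)\ge\frac ck\sum_ja_j-C\eps(s)\qquad\text{for all }u.
\]
Replacing $q$ of the points lowers the left-hand side by at most $2q/k$. It remains positive under \eqref{eq:cond} if $C_\ast$ is large, and Lemma \ref{l:det}(i) applies. \qed

\subsection{Proof of Theorem \ref{th:lower}.}\label{pf:lower}

Let $\tau^2=\tr\Sigma$, $\Delta=\|\Sigma\|/\tau^2$, and let $u$ be a unit top eigenvector of $\Sigma$. It suffices to obtain the largest term of $\eps(s)$, up to a constant. Lemma \ref{l:gauss}(ii) gives the terms $k^{-1/2}$ and $\sqrt{\Delta s/k}$.

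Suppose that $\Delta>1/4$. Then $\ell(s/k,g)\le2\sqrt{\Delta s/k}$, so only the term $g$ remains. Estimators with law $N(0,\Sigma)$ satisfy Assumption \ref{as:1} for both values $\theta_\ast=\pm g\|\Sigma\|^{1/2}u$. For one of them, the error is at least $g\tau/2$ with probability at least $1/2$.

Suppose that $\Delta\le1/4$, and put $\Lambda=kg+\ell(s,kg)$. We may assume that $\Lambda\ge C\sqrt k$ for a large $C$, since otherwise $k^{-1/2}$ dominates the remaining terms. Take $\theta_\ast=0$, $\rho=c\tau\Lambda/k$ and
\[
\bar\theta_j\sim(1-g)N(0,\Sigma)+g\,\delta_{4\rho u}.
\]
Assumption \ref{as:1} holds. Condition on the set of estimators drawn from the atom, and let $J$ be its size. Each of them has $\Gamma_u=1/2$. For the others, Chebyshev's inequality, Markov's inequality and Lemma \ref{l:gauss}(i) show that $\sum\Gamma_u\ge-3\sqrt k-Ck\rho/\tau$ with conditional probability at least $3/4$. If, in addition, $J\ge\Lambda/200$ and $c$ is small, then $\sum_j\Gamma_u(\bar\theta_j)>0$. By Lemmas \ref{l:bin} and \ref{l:det}(ii), $\|\widehat\theta^{(k)}\|>\rho$ with probability greater than $e^{-s}$. \qed

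\subsection{Proof of Theorem \ref{th:two}: the upper bound.}\label{pf:up}

Assume that $\mu=0$ and $\sigma=1$. For a generic block, write
\[
\xi_i=X_i/\sqrt n,\qquad W=\sum_{i=1}^n\xi_i,\qquad D=\sum_{i=1}^n\|\xi_i\|^2.
\]
Then $\sqrt n\,\widehat\mu^{(k)}$ is a spatial median of independent copies $W_1,\ldots,W_k$ of $W$, and $\E\|W\|^2=\E D\le r$. Let
\[
\rho=C_3\big(1+\sqrt{r/k}+B+Q\big),
\]
where $C_3$ is large. We show that for $s\le k/15$ this median has norm at most $16\rho$ with probability at least $1-3e^{-s}$. The theorem follows on replacing $s$ by $3s$.

By the inequalities of Markov and Hoeffding, each of the following holds with probability at least $1-e^{-9k/128}\ge1-e^{-s}$:
\begin{equation}\label{eq:bulk}
\#\{j:\|W_j\|^2\le16r\}\ge3k/4,\qquad\#\{j:D_j\le16r\}\ge3k/4.
\end{equation}
At radius $16\sqrt r$, points of norm at most $4\sqrt r$ have $\psi_u\ge3/5$. So on the first event the median has norm less than $16\sqrt r$, by Lemma \ref{l:det}(i). We may therefore assume that $\rho\le\sqrt r$; in particular $K>1$. Set
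\[
A=\sqrt{\rho^2+D},\qquad a=\E\frac\rho A,\qquad a_0=\frac\rho{\sqrt r},\qquad\eta=\frac K{\rho^2}.
\]
Jensen's inequality gives $a\ge a_0/\sqrt2$. Since $\sqrt K\le1+B$, we have $\eta\le C_3^{-2}$. The definition of $K$ gives $K^{-n}=\sqrt{K/r}=a_0\sqrt\eta$.

\medskip\noindent(a) \emph{Change of measure.}
For integers $m\ge0$, let
\[
t_m=(2^m\rho)^{-2},\qquad\phi_m=\E e^{-t_m\|\xi_1\|^2},\qquad\mathcal A_m=\{2^m\rho\le A<2^{m+1}\rho\}.
\]
Let $\E_m$ be the expectation under the measure with density $\phi_m^{-n}e^{-t_mD}$. Under this measure the $\xi_i$ are still i.i.d. We will use that $I_{\mathcal A_m}\le e^4e^{-t_mD}$ and that
\begin{equation}\label{eq:sum}
\sum_{m\ge0}2^{-m}\,\E e^{-t_mD/2}\le Ca.
\end{equation}
The latter follows from the elementary bound $\sum_m2^{-m}e^{-4^{-m}x/2}\le C(1+x)^{-1/2}$, applied at $x=D/\rho^2$.

Call $m$ \emph{regular} if $\phi_m\ge1/K$. Since $\phi_m$ increases to $1$, the other indices form a finite initial segment. If this segment is not empty and ends at $m_0$, then
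\begin{equation}\label{eq:irr}
\P\Big(\bigcup_{m\le m_0}\mathcal A_m\Big)\le\P(t_{m_0}D\le4)\le e^4\phi_{m_0}^n\le e^4a_0\sqrt\eta.
\end{equation}

Let $m$ be regular and $\nu_m=\E_mW$. The density $f=e^{-t_m\|\xi_1\|^2}/\phi_m$ is at most $K$, so $\E(f-1)^2\le K-1$. For every unit $u$, we have $\ip{\nu_m}u=n\E[(f-1)\ip{\xi_1}u]\le\sqrt{n(K-1)}$. Also, the covariance $\Sigma_m$ of $\xi_1$ under $\E_m$ has norm at most $K/n$. Hence
\begin{equation}\label{eq:tilt}
\|\nu_m\|\le B,\qquad\E_m\ip{W-\nu_m}u^2\le K.
\end{equation}
Put $\xi_i'=\xi_i-\nu_m/n$ and $O_m=\sum_{i\ne i'}\ip{\xi_i'}{\xi'_{i'}}$. Then
\[
\E_mO_m^2=2n(n-1)\tr\Sigma_m^2\le2K\,\E_mD.
\]
Since $A^2\ge1/t_m$ on $\mathcal A_m$, it follows that
\begin{equation}\label{eq:off}
\P\big(\mathcal A_m,\ |O_m|>A^2/4\big)\le Ct_m^2\,\E\big[e^{-t_mD}O_m^2\big]
\le CKt_m^2\,\E\big[De^{-t_mD}\big]\le C\eta4^{-m}\,\E e^{-t_mD/2}.
\end{equation}

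\medskip\noindent(b) \emph{Good blocks.}
Call the block \emph{good} if it lies in $\mathcal A_m$ for a regular $m$ and $|O_m|\le A^2/4$. In that case put $\nu=\nu_m$. Let $\chi$ be the indicator that the block is not good. By \eqref{eq:sum}, \eqref{eq:irr} and \eqref{eq:off},
\begin{equation}\label{eq:bad}
\E\chi\le Ca\sqrt\eta.
\end{equation}
For a good block, let $D'=\sum_i\|\xi_i'\|^2=\|W-\nu\|^2-O_m$. Then $|\sqrt{D'}-\sqrt D|\le B$ and $|\|W-\nu\|-\sqrt{D'}|\le A/2$. Taking $C_3\ge44$, we get $|\|W\|-\sqrt D|\le A/2+2B\le3A/4$. Thus the weight $w$, evaluated at $W$, satisfies
\begin{equation}\label{eq:w}
\frac1{2A}\le w\le\frac4A.
\end{equation}

Define $V'=(1-\chi)w(W-\nu)$, so that $\|V'\|\le2$. By \eqref{eq:w}, \eqref{eq:tilt} and \eqref{eq:sum}, for every unit $u$,
\begin{equation}\label{eq:V}
\E|\ip{V'}u|\le C\sum_{m\text{ regular}}\frac{\phi_m^n}{2^m\rho}\,\E_m|\ip{W-\nu_m}u|\le C\sqrt\eta\sum_m2^{-m}\phi_m^n\le Ca\sqrt\eta.
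\end{equation}
On a good block, $v'=\ip{V'}u$ differs from $v$ by at most $\alpha B/\rho\le\alpha/44$. Lemma \ref{l:det}(iii) then gives
\[
\psi_u(W)\ge\tfrac34\alpha-v'-10\alpha|v'|\ge\tfrac14\alpha-v'-50\alpha v'^2.
\]
On the other blocks $\psi_u\ge-1$. So in all cases
\begin{equation}\label{eq:lin2}
\psi_u(W)\ge\frac\rho{8A}-51\text{-Lipschitz part:}\quad
\psi_u(W)\ge\frac\rho{8A}-\ip\Xi{h_u},
\end{equation}
where now $\Xi=(V',\alpha V'V'^T,\chi)$ and $h_u=(u,50uu^T,2)$, so that $\|\Xi\|\le5$ and $\|h_u\|\le51$.

\medskip\noindent(c) \emph{Deviations.}
If a matrix $M$ has Frobenius norm at most one, then
\[
\E\|MV'\|^2\le\sup_u\E\ip{V'}u^2\le Ca\sqrt\eta
\]
by \eqref{eq:V}. By the Cauchy--Schwarz inequality and \eqref{eq:w},
\[
\E\alpha|\ip{MV'}{V'}|\le2\big(\E\alpha(1-\chi)\big)^{1/2}\big(\E\|MV'\|^2\big)^{1/2}\le Ca\eta^{1/4}.
\]
Together with \eqref{eq:bad} and \eqref{eq:V}, this shows that $\E|\ip\Xi h|\le Ca\eta^{1/4}$ whenever $\|h\|\le1$. Hence $\log\E e^{\lambda\ip\Xi h}\le Ca\eta^{1/4}e^{5\lambda}$. Let $\beta=\log(1/\eta)\ge1$, and apply Lemma \ref{l:mart} with $\lambda=\beta/40$. With probability at least $1-e^{-s}$,
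\[
\frac1k\Big\|\sum_j\Xi_j\Big\|\le C\Big(\frac1{\sqrt k}+\frac s{k\beta}+\frac{a\eta^{1/8}}\beta\Big).
\]
The choice of $\rho$ gives $k^{-1/2}\le a_0/C_3$. With $x=(s/k)\sqrt{r/K}$, it also gives
\[
\rho/\sqrt K\ge C_3(1+\ell(x,1))\ge\sqrt{e+x}.
\]
Thus $\beta\ge\log(e+x)$, and since $\rho\ge C_3Q$ we get $ka_0\beta\ge C_3s$. Therefore
\begin{equation}\label{eq:neg}
\frac1k\Big\|\sum_j\Xi_j\Big\|\le CC_3^{-1/4}\Big(a_0+\frac a\beta\Big).
\end{equation}

It remains to bound the positive term in \eqref{eq:lin2}. If $a\le a_0\beta$, we use the second event in \eqref{eq:bulk}, on which $k^{-1}\sum_j\rho/A_j\ge a_0/6$. If $a>a_0\beta$, then $ka\ge8s$, and Chernoff's bound gives $k^{-1}\sum_j\rho/A_j\ge a/2$ with probability at least $1-e^{-s}$. In both cases
\[
\frac1k\sum_j\frac\rho{A_j}\ge\frac1{12}\Big(a_0+\frac a\beta\Big).
\]
For large $C_3$, this inequality, \eqref{eq:lin2} and \eqref{eq:neg} give $\sum_j\psi_u(W_j)>0$ for all $u$. Lemma \ref{l:det}(i) completes the proof. \qed

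\subsection{Proof of Theorem \ref{th:two}: the lower bound.}\label{pf:down}

Let $\sigma=1$, $1\le s\le k$ and $R=\sqrt n\,\mathcal R(n,k,s)$. We keep the notation $W$ for a normalized block sum, and $u$ is now the first coordinate vector. Below, $\zeta$ is a Bernoulli variable with mean $p$, and $Y_p=(\zeta-p)/\sqrt{p(1-p)}$.

\medskip\noindent(a) \emph{The terms $\sqrt{r/k}$ and $1$.}
Lemma \ref{l:gauss}(ii), applied to standard Gaussian data in dimension $\lfloor r\rfloor$, gives $R\gtrsim\sqrt{r/k}$. Next take $X=Y_pu$ with $1-p=1/(20n)$. Then $W=\sqrt{n(1-p)/p}\,u$ with probability at least $0.95$. By Markov's inequality, with probability at least $0.9$ more than half of the $W_j$ equal this point, which is then their median. Hence $R\ge1/\sqrt{20}$.

\medskip\noindent(b) \emph{A construction for the other two terms.}
Let $r\ge8$, $\rho\ge1$ and $0<p<1$. Consider
\[
X=Yu+\frac{1-\zeta}{\sqrt{1-p}}\,G.
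\]
Here $Y$ has mean zero and variance one. The vector $G$ is standard Gaussian on $d'=\lfloor r\rfloor-1$ other coordinates and is independent of $(Y,\zeta)$. The law of $X$ belongs to $\mathcal P$.

Let $M\sim\mathrm{Bin}(n,1-p)$ count the observations in the block with $\zeta=0$. We have $\E\|G\|^{-2}=1/(d'-2)\le2/r$ and $\E[1/M;M\ge1]\le2\,\E(M+1)^{-1}\le2/(n(1-p))$. Hence $\E[\|W\|^{-2};M\ge1]\le4/r$. By the Cauchy--Schwarz inequality,
\[
\E\big[|\Gamma_u(W)|;M\ge1\big]\le\E\Big[\frac{|\ip Wu|+2\rho}{\|W\|};M\ge1\Big]\le\frac{6\rho}{\sqrt r}.
\]
Suppose that $E$ is an event, of probability $p_+\le1/2$, on which $W=4\rho u$, and that
\begin{equation}\label{eq:need}
\P(M=0,\ E^c)\le\frac\rho{\sqrt r},\qquad
\Lambda:=kp_++\ell(s,kp_+)\ge\frac{10^5k\rho}{\sqrt r},\qquad\rho\ge\sqrt{\frac rk}.
\end{equation}
We claim that $R\ge\rho$. Since $|\Gamma_u|\le3$, we have $\E[|\Gamma_u(W)|\mid E^c]\le18\rho/\sqrt r$. Condition on the set of blocks where $E$ occurs, and let $J$ be its size. With conditional probability at least $3/4$,
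\[
\sum_j\Gamma_u(W_j)\ge J/2-72k\rho/\sqrt r.
\]
By \eqref{eq:need}, $\Lambda\ge200$, and the right-hand side is positive when $J\ge\Lambda/200$. Lemmas \ref{l:bin} and \ref{l:det}(ii) prove the claim.

\medskip\noindent(c) \emph{The term $B$.}
Put $\rho=10^{-6}B$. By (a), we may assume that $\rho\ge\max(1,\sqrt{r/k})$. Then $r=K^{2n+1}\ge B^2\ge8$. Take $1/p=1+16\rho^2/n$, $Y=Y_p$ and $E=\{M=0\}$. On $E$ we have $W=4\rho u$, and $p_+=p^n\le1/17$. Note that $1/p-1\le(K-1)/2$. The tangent line to $y\mapsto y^{2n+1}$ at $1/p$ therefore gives
\[
r=K^{2n+1}\ge(2n+1)p^{-2n}(K-1/p)\ge B^2/p_+^2.
\]
Thus $kp_+\ge kB/\sqrt r$, and \eqref{eq:need} holds. So $R\gtrsim B$ in all cases, and consequently $R\gtrsim\sqrt K$.

\medskip\noindent(d) \emph{The term $Q$.}
Put $\rho=10^{-6}Q$. By (a) and (c), we may assume that $\rho\ge\max(\sqrt K,\sqrt{r/k})$. Then $r\ge Q^2\ge8$. Take $p=1/K$ and $Y=\zeta Y'$. Here $Y'$ is independent of $\zeta$, takes each of the values $\pm4\rho\sqrt n$ with probability $K/(32n\rho^2)$, and is zero otherwise. Thus $Y$ has variance one.

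Let $E$ be the event that $M=0$ and that exactly one $Y'$ in the block is nonzero, with positive sign. Then
\[
\P(M=0)=\sqrt{\frac Kr}\le\frac\rho{\sqrt r},\qquad\sqrt{\frac Kr}\,\frac K{35\rho^2}\le p_+\le\frac1{32}.
\]
With $x=(s/k)\sqrt{r/K}$, we have $\rho/\sqrt K\le x$. Hence $e+s/(kp_+)\le e+35x^3\le(e+x)^7$, and
\[
\Lambda\ge\frac s{7\log(e+x)}=\frac{kQ}{7\sqrt r}.
\]
Again \eqref{eq:need} holds, so $R\gtrsim Q$. \qed

\subsection{Proof of Corollary \ref{cor:best}.}\label{pf:best}

Let $\sigma=1$ and $y_0=\sqrt L\log(eL)$. Then $\ell(y_0,1)\asymp\sqrt L$ and $\Psi/L=\sqrt r/y_0\gtrsim1$.

For the upper bound, take $k=\lceil C_4s\Psi/L\rceil$, with $C_4\ge1$ so large that $k\ge50s$. If $N\ge Cs\Psi$, then $n\ge L$. It follows that $K\le\sqrt e$, $B^2\le L$ and $Q\le\ell(y_0,2)\lesssim\sqrt L$. Theorem \ref{th:two} gives $N\mathcal R^2\lesssim r+kL\lesssim r+s\Psi$.

For the lower bound, fix any $k\le N$. Lemma \ref{l:gauss}(ii) gives $N\mathcal R^2\gtrsim r$. We show that $N\mathcal R^2\gtrsim s\Psi$ in three cases.

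Suppose that $s\le k$, and put $y=s\sqrt r/k$. We have $1+B^2\ge1+n\log r/(2n+1)\ge L/3$ and $Q\ge\ell(y,1)$. By Theorem \ref{th:two},
\[
N\mathcal R^2\gtrsim kL+k\,\ell(y,1)^2=s\sqrt r\Big(\frac Ly+\frac y{\log^2(e+y)}\Big).
\]
The first term in the bracket decreases in $y$ and the second increases. At $y=y_0$ both are of order $\sqrt L/\log(eL)$, which proves the bound.

Suppose that $k<s\le2kL$. Since $\mathcal R$ increases in $s$, Theorem \ref{th:two} at $s=k$ gives
\[
N\mathcal R^2\gtrsim kr/L^2\ge sr/(2L^3)\gtrsim s\Psi.
\]

Suppose that $s>2kL$, and put $\rho^2=e^{s/k}/6>1$. Let $X=\pm\rho\sqrt n\,u$ with probability $1/(2n\rho^2)$ each, and let $X=0$ otherwise. Then $\P(W=\rho u)\ge1/(2e\rho^2)>e^{-s/k}$. So all $k$ blocks equal $\rho u$ with probability greater than $e^{-s}$. Therefore
\[
N\mathcal R^2\ge k\rho^2\ge se^{s/(2k)}/6\ge sr/6\gtrsim s\Psi.\tag*{\qed}
\]

\paragraph{Correction to display \eqref{eq:lin2}.} The text before the colon in that display is a typographical slip. The display should read only $\psi_u(W)\ge\rho/(8A)-\ip\Xi{h_u}$, which is the inequality proved there and used afterwards.

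\end{document}
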